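# A SHORT PROOF OF THE LARGE DEVIATION PRINCIPLE FOR MARKOV CHAINS WITH CONVERGENT TRANSITION MATRICES

Claude

*Autonomous unpublished manuscript*

Dietz and Sethuraman proved a large deviation principle for additive functionals of a finite nonhomogeneous Markov chain whose transition matrices $P_n$ converge to a possibly reducible matrix $P$. A short proof is given of this theorem, and of their accompanying upper and lower bounds, under the original hypotheses. The main observation is that transitions between communicating classes can be multiplied by exponentially growing weights without changing the limit matrix. The upper bound then follows from Chebyshev's inequality, with no rearrangement or counting of paths. The only large deviation result quoted is the classical lower bound for a finite irreducible homogeneous chain.

*AMS subject classifications.* Primary 60J10; secondary 60F10.
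*Key words and phrases.* Large deviations, nonhomogeneous Markov chain, reducibility, exponential tilting.

**1. Introduction.** This note gives a short proof of the large deviation principle (LDP) of Dietz and Sethuraman ([5], Theorem 3.3; see also [4]) for finite Markov chains whose transition matrices converge.

A motivating case is the Metropolis algorithm for minimizing a function $H$. At time $n$, a proposed move from $x$ to $y$ is accepted with probability $\exp\{-\beta_n(H(y)-H(x))_+\}$, where $\beta_n\to\infty$. The limit chain never moves uphill, so it is reducible when $H$ has several separated local minima. If $\beta_n$ is of order $n$, the probability of passing between them is on the large deviation scale, and it enters the rate function although it vanishes in the limit.

For homogeneous irreducible chains, the LDP is classical [3, 7]. For homogeneous reducible chains, the rate function may be nonconvex [6], and general results are in [1, 2, 8, 9]. These results do not cover transition probabilities that decay in time. For such chains, [5] identifies the rate as an optimal sum of "resting" costs, paid inside the communicating classes of the limit matrix, and "routing" costs, paid between them. We know of no later proof.

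Most of the work in [5] lies in the upper bound. Each path is rearranged so that it enters each class at most once, and the preimages of the rearrangement are counted. Visit times and averages are then coarse grained, and two perturbations of the rate function are removed.

We replace these steps by two observations. Let $c(x,y)$ be slightly less than the exponential cost of travel from the class of $x$ to the class of $y$, and zero if that cost is zero. First, the weights $p_t(x,y)e^{tc(x,y)}$ have the same limit as the transition probabilities $p_t(x,y)$. Hence the sum $\sum_{t\le n}t\,c(X_{t-1},X_t)$ can be added to the exponent in the usual moment bound at no expense. Second, on every path this sum is at least $n$ times the routing cost, computed with $c$, of the path's occupation fractions. The number of switches between classes plays no role.

Several ideas come from [5]: ordering the classes by last visits, the triangle inequality for costs, and the lower bound strategy of long rests joined by short trips. We phrase the trips through hitting probabilities, which gives both lower bounds of [5] at once. Combining Chebyshev's inequality with a finite cover is standard (cf. [7] and [3], Section 4.5). The new ingredient is the time-dependent tilt. No result of [5] is used in the proofs.

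**2. Preliminaries.** Let $\Sigma$ be a finite set, and let $P_n=\{p_n(x,y)\}$, $n\ge1$, be stochastic matrices on $\Sigma$ converging entrywise to $P=\{p(x,y)\}$. Under $\mathbb P_\pi$, the chain $\{X_n\}$ has initial distribution $\pi$ and moves from time $n-1$ to time $n$ according to $P_n$. Write $\mathbb P_{(s,y)}$ for the law of the chain started at $y$ at time $s$. Fix $f:\Sigma\to\mathbb R^d$ and put
$$Z_n=\frac1n\sum_{t=1}^n f(X_t).$$
We set $0\cdot\infty=0$, $\log0=-\infty$ and $\inf\varnothing=\infty$. A *good rate function* is a $[0,\infty]$-valued function with compact level sets.

2.1. *Classes and resting costs.* Let $C_1,\dots,C_K$ be the communicating classes of $P$, where every state communicates with itself. Let $[x]$ be the index of the class containing $x$. With a suitable numbering, $P$ is block upper triangular. Each diagonal block $P(i)$ is either nonzero and irreducible, or the $1\times1$ zero matrix. Let $\mathcal G$ be the set of indices of the first kind and let $M=|\mathcal G|\ge1$. The other indices are called *degenerate*.

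For $1\le i\le K$ and $\lambda\in\mathbb R^d$, let $\rho_i(\lambda)$ be the spectral radius of $\{p(x,y)e^{\langle\lambda,f(y)\rangle}:x,y\in C_i\}$. Define the lower semicontinuous function
$$\mathbb I_i(z)=\sup_\lambda\{\langle\lambda,z\rangle-\log\rho_i(\lambda)\}=\sup\{\langle\lambda,z\rangle-a:\ \lambda\in\mathbb R^d,\ a\in\mathbb R,\ \rho_i(\lambda)<e^a\}.\tag{2.1}$$
For degenerate $i$, this gives $\mathbb I_i\equiv\infty$. Let $\mathbb B$ be the closed ball about the origin of radius $\|f\|=\max_x|f(x)|$. Bounding row sums gives $\rho_i(\lambda)\le e^{|\lambda|\|f\|}$. Hence $\mathbb I_i\ge0$, and $\mathbb I_i=\infty$ outside $\mathbb B$.

We use the following classical result, which does not require aperiodicity.

PROPOSITION 2.1 (Lower bound in [3], Theorem 3.1.2). *Let $\{Y_k\}$ be a homogeneous Markov chain on a finite set $C$, with irreducible stochastic matrix $q$ and any initial state. Let $f:C\to\mathbb R^d$, and define $\mathbb I^q$ by* (2.1) *with $q$ in place of $P(i)$. Then, for open $G\subset\mathbb R^d$,*
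$$\liminf_{m\to\infty}\frac1m\log\mathbb P\Big(\frac1m\sum_{k=1}^mf(Y_k)\in G\Big)\ge-\inf_G\mathbb I^q.$$

2.2. *Rate functions.* Let $\Omega$ be the set of probability vectors on $\{1,\dots,K\}$, and let $\mathbb X$ be the compact set $\Omega\times\mathbb B^K$. For $(v,\xi)\in\mathbb X$, write $v\cdot\xi=\sum_iv_i\xi_i$. Given numbers $U(i,j)\in[-\infty,0]$ for distinct $i,j\in\mathcal G$, define the routing cost
$$R_U(v)=\min_{(i_1,\dots,i_M)}\ \sum_{k=1}^{M-1}(v_{i_1}+\dots+v_{i_k})\,|U(i_k,i_{k+1})|,\tag{2.2}$$
where the minimum is over all orderings of $\mathcal G$. Then put
$$F_U(v,\xi)=R_U(v)+\sum_{i=1}^Kv_i\mathbb I_i(\xi_i),\qquad \mathbb J_U(z)=\inf\{F_U(v,\xi):(v,\xi)\in\mathbb X,\ v\cdot\xi=z\}.$$

This is the function $\mathbb J_U$ of [5], Section 2.6. There, only indices in $\mathcal G$ appear, and each $\xi_i$ ranges over $\mathbb R^d$. The infimum is the same, because a term with $v_i>0$ is infinite unless $i\in\mathcal G$ and $\xi_i\in\mathbb B$, while $\xi_i$ is irrelevant if $v_i=0$.

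The function $F_U$ is built from nonnegative lower semicontinuous functions by finite sums, products and minima, so it is lower semicontinuous. Therefore, $\{\mathbb J_U\le\alpha\}$ is the image of the compact set $\{F_U\le\alpha\}$ under $(v,\xi)\mapsto v\cdot\xi$. Thus *$\mathbb J_U$ is always a good rate function*. Also, $U\ge U'$ implies $\mathbb J_U\le\mathbb J_{U'}$.

2.3. *Cost matrices.* For distinct $1\le i,j\le K$, let $\bar p_n(i,j)=\max\{p_n(x,y):x\in C_i,\ y\in C_j\}$ and
$$\upsilon(i,j)=\limsup_n\frac1n\log\bar p_n(i,j),\qquad\tau(i,j)=\liminf_n\frac1n\log\bar p_n(i,j).$$
Define
$$\mathcal U_0(i,j)=\max\sum_{s=1}^k\upsilon(l_{s-1},l_s),\qquad\mathcal T_0(i,j)=\max\sum_{s=1}^k\tau(l_{s-1},l_s),$$
where the maxima are over sequences $i=l_0,\dots,l_k=j$ of distinct indices in $\{1,\dots,K\}$. Both matrices are set to zero on the diagonal. Since $\upsilon\le0$, erasing a loop from a route cannot decrease its sum. Hence $U=\mathcal U_0$ satisfies the triangle inequality
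$$|U(i,k)|\le|U(i,j)|+|U(j,k)|\qquad\text{for all }i,j,k.\tag{2.3}$$

A further cost is defined in [5], Section 2.7, for distinct $i,j\in\mathcal G$:
$$\mathcal T_1(i,j)=\liminf_n\frac1n\log\min_{y\in C_i,\,y'\in C_j}\gamma_n(y,y').$$
Here $\gamma_n(y,y')$ is the largest $\mathbb P_{(n-1,y)}$-probability of a path in a certain finite list of paths from $y$ to $y'$, which does not depend on $n$. Our argument applies to any such lists.

We will work instead with hitting probabilities. For $1\le i,j\le K$ and integers $L\ge0$, let
$$h_L(s;i,j)=\min_{y\in C_i}\mathbb P_{(s,y)}(X_t\in C_j\text{ for some }s\le t\le s+L).$$
This is nondecreasing in $L$, so we may define
$$\mathcal T_*(i,j)=\lim_{L\to\infty}\liminf_{s\to\infty}\frac1s\log h_L(s;i,j).$$

**3. Results.** The three theorems below contain those with the same numbers in [5]. Throughout, $\Gamma\subset\mathbb R^d$ is a Borel set. The upper bound needs no hypothesis beyond $P_n\to P$.

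THEOREM 3.1. *We have*
$$\limsup_n\frac1n\log\mathbb P_\pi(Z_n\in\overline\Gamma)\le-\inf_{\overline\Gamma}\mathbb J_{\mathcal U_0}.$$

For the lower bounds, we recall the hypotheses of [5]. Let $n_0\ge1$ be the least integer such that $p_n(x,y)>0$ whenever $n\ge n_0$, $[x]=[y]$ and $p(x,y)>0$. Call a step $(x,y)$ *free* if $n^{-1}\log p_n(x,y)\to0$. Every step with $p(x,y)>0$ is free.

CONDITION SIE. For some $n_1\ge n_0-1$, every $i\in\mathcal G$ has $\mathbb P_\pi(X_{n_1}\in C_i)>0$.

ASSUMPTION A. For all $i\ne j$, $\upsilon(i,j)=\tau(i,j)$.

ASSUMPTION B. For all $i\ne j$, there are $a\in C_i$ and $b_1,b_2,\ldots\in C_j$ with $n^{-1}\log p_n(a,b_n)\to\tau(i,j)$.

ASSUMPTION C. For each $i\in\mathcal G$, there is $l\ge1$ such that, for all $x,y\in C_i$, some path of exactly $l$ free steps in $C_i$ leads from $x$ to $y$.

In [5], Assumption C is stated as the primitivity of a matrix $P^*(i)$ whose positive entries are exactly the free steps in $C_i$. This is the same condition.

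THEOREM 3.2. *Under Condition* SIE,
$$\liminf_n\frac1n\log\mathbb P_\pi(Z_n\in\Gamma^o)\ge-\inf_{\Gamma^o}\mathbb J_U$$
*for $U=\mathcal T_*$ and for $U=\mathcal T_1$. If Assumption* B *or* C *also holds, the bound is valid for $U=\mathcal T_0$.*

Assumption A gives $\mathcal T_0=\mathcal U_0$, so the main theorem follows at once.

THEOREM 3.3. *Assume Condition* SIE, *Assumption* A, *and one of Assumptions* B *and* C. *Then $\{Z_n\}$ satisfies the LDP with good rate function $\mathbb J=\mathbb J_{\mathcal U_0}$:*
$$-\inf_{\Gamma^o}\mathbb J\le\liminf_n\frac1n\log\mathbb P_\pi(Z_n\in\Gamma^o)\le\limsup_n\frac1n\log\mathbb P_\pi(Z_n\in\overline\Gamma)\le-\inf_{\overline\Gamma}\mathbb J.$$
*More generally, this holds whenever Condition* SIE *is satisfied and $\mathcal T_*\ge\mathcal U_0$ on $\mathcal G\times\mathcal G$.*

Section 4 deduces Theorems 3.1 and 3.2 from four propositions, which are proved in Sections 5–7. Section 8 contains an example.

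**4. Proofs of the main theorems.**

4.1. *Upper bound.* Let $V_n(i)$ be the fraction of times $1\le t\le n$ at which $X_t\in C_i$. Let $\Xi_n(i)$ be the average of $f(X_t)$ over these times, or $0$ if there are none. Then $(V_n,\Xi_n)\in\mathbb X$ and $Z_n=V_n\cdot\Xi_n$.

For $0<\varepsilon<1$, define the finite costs
$$c_\varepsilon(i,j)=\min\{(1-\varepsilon)|\mathcal U_0(i,j)|,\ 1/\varepsilon\},$$
and write $R_\varepsilon=R_{-c_\varepsilon}$. The map $u\mapsto\min\{(1-\varepsilon)u,1/\varepsilon\}$ is nondecreasing and subadditive, so $c_\varepsilon$ satisfies (2.3). The function $R_\varepsilon$ is continuous, and $R_\varepsilon\uparrow R_{\mathcal U_0}$ pointwise as $\varepsilon\downarrow0$.

The two observations of the Introduction are as follows. Both are proved in Section 5.

PROPOSITION 4.1. *Let $\lambda_i\in\mathbb R^d$ and $a_i\in\mathbb R$ satisfy $\rho_i(\lambda_i)<e^{a_i}$ for $1\le i\le K$. Put $g(y)=\langle\lambda_i,f(y)\rangle-a_i$ for $y\in C_i$. Then, for $0<\varepsilon<1$,*
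$$\sup_n\ \mathbb E_\pi\exp\Big\{\sum_{t=1}^n\big(g(X_t)+t\,c_\varepsilon([X_{t-1}],[X_t])\big)\Big\}<\infty.$$

PROPOSITION 4.2. *On every path,*
$$nR_\varepsilon(V_n)\le\sum_{t=1}^nt\,c_\varepsilon([X_{t-1}],[X_t]).$$

PROOF OF THEOREM 3.1. For each choice of $\varepsilon$, $\{\lambda_i\}$ and $\{a_i\}$ in Proposition 4.1, consider the continuous function
$$\phi(v,\xi)=R_\varepsilon(v)+\sum_{i=1}^Kv_i(\langle\lambda_i,\xi_i\rangle-a_i)$$
on $\mathbb X$. At $(V_n,\Xi_n)$, the last sum equals $n^{-1}\sum_{t=1}^ng(X_t)$. The two propositions therefore give
$$\sup_n\mathbb E_\pi e^{n\phi(V_n,\Xi_n)}<\infty.$$
The parameters in the separate terms of $\phi$ vary independently. So, by (2.1), the pointwise supremum of all these functions is $F_{\mathcal U_0}$.

Take a real number $\alpha<\inf_{\overline\Gamma}\mathbb J_{\mathcal U_0}$. On the compact set $\{(v,\xi)\in\mathbb X:v\cdot\xi\in\overline\Gamma\}$, we have $F_{\mathcal U_0}>\alpha$. Hence this set is covered by finitely many open sets $\{\phi_1>\alpha\},\dots,\{\phi_m>\alpha\}$. By Chebyshev's inequality,
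$$\mathbb P_\pi(Z_n\in\overline\Gamma)\le e^{-n\alpha}\sum_{l=1}^m\mathbb E_\pi e^{n\phi_l(V_n,\Xi_n)}=O(e^{-n\alpha}).$$
Now let $\alpha$ increase to $\inf_{\overline\Gamma}\mathbb J_{\mathcal U_0}$. $\square$

4.2. *Lower bounds.* For $i\in\mathcal G$, $z\in\mathbb R^d$ and $\delta>0$, define the resting probability
$$w_m(i,z,\delta)=\inf_{s\ge n_0-1}\ \min_{y\in C_i}\ \mathbb P_{(s,y)}\Big(X_{s+1},\dots,X_{s+m}\in C_i,\ \Big|\frac1m\sum_{k=1}^mf(X_{s+k})-z\Big|<\delta\Big).$$
The next two statements are proved in Sections 6 and 7, respectively.

PROPOSITION 4.3. *We have $\liminf_m m^{-1}\log w_m(i,z,\delta)\ge-\mathbb I_i(z)$.*

PROPOSITION 4.4. *The matrix $\mathcal T_*$ satisfies* (2.3), *and $\mathcal T_*\ge\mathcal T_1$. Under Assumption* B *or* C, *also $\mathcal T_*\ge\mathcal T_0$.*

PROOF OF THEOREM 3.2. By Proposition 4.4, we need only treat $U=\mathcal T_*$. Fix $(v,\xi)\in\mathbb X$ with $z=v\cdot\xi\in\Gamma^o$ and $F_{\mathcal T_*}(v,\xi)<\infty$. In particular, $v$ is supported on $\mathcal G$. It suffices to show that the lower limit in the theorem is at least $-F_{\mathcal T_*}(v,\xi)$.

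STEP 1. Take an ordering that attains the minimum in (2.2), and delete one by one the indices with $v_i=0$. A deletion at either end removes a nonnegative term. A deletion in the interior merges two terms with the same coefficient, and does not increase the sum by (2.3). We are left with an ordering $i_1,\dots,i_m$ of the support of $v$. With $u_k=v_{i_1}+\dots+v_{i_k}$, we have $0<u_1<\dots<u_m=1$ and
$$\sum_{k=1}^{m-1}u_k|\mathcal T_*(i_k,i_{k+1})|\le R_{\mathcal T_*}(v).\tag{4.1}$$

STEP 2. Fix $L$, and fix $\delta>0$ such that the ball of radius $2\delta$ about $z$ lies in $\Gamma^o$. Put $s_0=n_1$ and $s_k=\lfloor nu_k\rfloor$ for $1\le k\le m$, with $n$ so large that each $s_k-s_{k-1}>L$. Let $\theta_k$ be the first time $t\ge s_{k-1}$ at which $X_t\in C_{i_k}$. Consider the event that $X_{n_1}\in C_{i_1}$ and, for each $1\le k\le m$:

1. $\theta_k\le s_{k-1}+L$;
2. during $(\theta_k,s_k]$ the chain stays in $C_{i_k}$, and the average of $f$ over this interval is within $\delta$ of $\xi_{i_k}$.

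On this event, the intervals $(\theta_k,s_k]$ are disjoint and have lengths $nv_{i_k}+O(1)$. Hence $|Z_n-z|\le\delta+O(1/n)$, and $Z_n\in\Gamma^o$ for large $n$. The strong Markov property at the times $s_{k-1}$ and $\theta_k$ then gives
$$\mathbb P_\pi(Z_n\in\Gamma^o)\ge\mathbb P_\pi(X_{n_1}\in C_{i_1})\prod_{k=1}^{m-1}h_L(s_k;i_k,i_{k+1})\prod_{k=1}^m\min_{0\le l\le L}w_{s_k-s_{k-1}-l}(i_k,\xi_{i_k},\delta).$$

STEP 3. The first factor is a positive constant by Condition SIE. Apply $\liminf_n n^{-1}\log$, using Proposition 4.3 and $s_k/n\to u_k>0$, and then let $L\to\infty$. With (4.1), this yields
$$\liminf_n\frac1n\log\mathbb P_\pi(Z_n\in\Gamma^o)\ge\sum_{k=1}^{m-1}u_k\mathcal T_*(i_k,i_{k+1})-\sum_{k=1}^mv_{i_k}\mathbb I_{i_k}(\xi_{i_k})\ge-F_{\mathcal T_*}(v,\xi).\qquad\square$$

**5. Tilting and last exit estimates.**

PROOF OF PROPOSITION 4.1. The expectation equals $\pi A_1\cdots A_n\mathbf 1$, where
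$$A_t(x,y)=p_t(x,y)\,e^{t\,c_\varepsilon([x],[y])}\,e^{g(y)}.$$
We claim that $A_t\to A$, where $A(x,y)=p(x,y)e^{g(y)}$. Let $i=[x]$ and $j=[y]$. If $c_\varepsilon(i,j)=0$, convergence of this entry is clear. Otherwise, $i\ne j$ and
$$c_\varepsilon(i,j)<|\mathcal U_0(i,j)|\le|\upsilon(i,j)|.$$
Then $p_t(x,y)e^{tc_\varepsilon(i,j)}\to0$, which also forces $p(x,y)=0$. The claim follows.

The matrix $A$ is block triangular, and its $i$th diagonal block has spectral radius $e^{-a_i}\rho_i(\lambda_i)<1$. Hence $\|A^k\|<1$ for some $k$, in the maximum row sum norm. Since $A_t\to A$, there is $t_0$ such that $\|A_{s+1}\cdots A_{s+k}\|\le1$ for all $s\ge t_0$. Grouping the factors after time $t_0$ into blocks of length $k$ gives, for all $n$,
$$\|A_1\cdots A_n\|\le\Big(1+\sup_t\|A_t\|\Big)^{t_0+k}.\qquad\square$$

PROOF OF PROPOSITION 4.2. List $\mathcal G$ as $i_1,\dots,i_M$ so that $T_1\le\dots\le T_M$, where $T_k$ is the last time in $\{1,\dots,n\}$ at which the path is in $C_{i_k}$, or $0$ if there is none. All visits to $C_{i_1},\dots,C_{i_k}$ counted by $V_n$ occur by time $T_k$, so
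$$n\big(V_n(i_1)+\dots+V_n(i_k)\big)\le T_k.$$
Also, for $k<M$,
$$T_k\,c_\varepsilon(i_k,i_{k+1})\le\sum_{T_k<t\le T_{k+1}}t\,c_\varepsilon([X_{t-1}],[X_t]).$$
This is trivial if $T_k=0$. Otherwise, $[X_{T_k}]=i_k$ and $[X_{T_{k+1}}]=i_{k+1}$, so it follows from the triangle inequality and $t\ge T_k$. Combine the two displays and sum over $k$, noting that the intervals $(T_k,T_{k+1}]$ are disjoint. The result follows from (2.2). $\square$

**6. Resting cost estimate.** We compare $P_t$ with $P$ inside a class, as in [5], Section 7, and then make the block stochastic by a Doob transform.

PROOF OF PROPOSITION 4.3. For $k\ge1$, let
$$\eta_k=\inf\{p_t(x,y)/p(x,y):\ t\ge n_0-1+k,\ x,y\in C_i,\ p(x,y)>0\}.$$
The ratios are positive and tend to $1$ as $t\to\infty$. Thus $\eta_k>0$ and $\eta_k\to1$, so $m^{-1}\log(\eta_1\cdots\eta_m)\to0$.

By the Perron–Frobenius theorem, $P(i)$ has a positive right eigenvector $r$ with eigenvalue $\rho=\rho_i(0)>0$. The matrix
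$$q(x,y)=\frac{p(x,y)\,r(y)}{\rho\,r(x)},\qquad x,y\in C_i,$$
is stochastic and irreducible. Its $\lambda$-tilt is similar to $\rho^{-1}$ times the $\lambda$-tilt of $P(i)$, so $\mathbb I^q=\mathbb I_i+\log\rho$. For $s\ge n_0-1$ and $y_0,\dots,y_m\in C_i$,
$$\prod_{k=1}^mp_{s+k}(y_{k-1},y_k)\ge\eta_1\cdots\eta_m\,\rho^m\,\frac{\min r}{\max r}\prod_{k=1}^mq(y_{k-1},y_k).$$
The right side does not depend on $s$. Sum over the paths in the event defining $w_m$, and apply Proposition 2.1 to each of the finitely many initial states. We obtain
$$\liminf_m\frac1m\log w_m(i,z,\delta)\ge\log\rho-\mathbb I^q(z)=-\mathbb I_i(z).\qquad\square$$

**7. Comparison of the lower costs.** The connecting paths used here are one-jump versions of those in [5], Section 11.

PROOF OF PROPOSITION 4.4. Stopping at the first visit to $C_j$ gives
$$h_{2L}(s;i,k)\ge h_L(s;i,j)\min_{0\le l\le L}h_L(s+l;j,k).$$
A fixed shift of $s$ does not affect $\liminf_s s^{-1}\log h_L$. Hence $\mathcal T_*(i,k)\ge\mathcal T_*(i,j)+\mathcal T_*(j,k)$, which is (2.3).

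If $L$ bounds the lengths of the paths defining $\mathcal T_1$, then $h_L(n-1;i,j)\ge\min_{y\in C_i,\,y'\in C_j}\gamma_n(y,y')$. Thus $\mathcal T_*\ge\mathcal T_1$.

For the last assertion, by (2.3) it suffices to prove $\mathcal T_*(i,j)\ge\tau(i,j)$ for all distinct $1\le i,j\le K$. Start from any $y\in C_i$ at time $s$.

*Under Assumption* B, let $a$ and $\{b_n\}$ be as in that assumption. Some path of $l<|\Sigma|$ steps, each positive under $P$, leads from $y$ to $a$. Here $l=0$ if $y=a$, which covers degenerate $i$. Follow this path and then jump to $b_{s+l+1}$.

*Under Assumption* C, take $l$ from that assumption, or $l=0$ if $i$ is degenerate. Choose $a\in C_i$ and $b\in C_j$ with $p_{s+l+1}(a,b)=\bar p_{s+l+1}(i,j)$. Go from $y$ to $a$ in exactly $l$ free steps and then jump to $b$.

In both cases, $l$ does not depend on $s$, and the first $l$ steps are free. Since $\Sigma$ is finite, their probability is $e^{-o(s)}$. For the probability of the final jump, $\liminf_s s^{-1}\log$ equals $\tau(i,j)$. Taking the minimum over the finitely many $y$ gives $\mathcal T_*(i,j)\ge\tau(i,j)$. $\square$

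**8. Example.** The last sentence of Theorem 3.3 can apply when Assumption A fails. Consider the chain treated by direct computation in [5], Section 12.1. Let $\Sigma=\{1,2\}$, let $\pi$ be uniform and let $f$ be the indicator of state $1$. State $2$ is absorbing, and $p_n(1,2)$ equals $2^{-n}$ for even $n$ and $3^{-n}$ for odd $n$.

Here $P$ is the identity, Condition SIE holds, and $\tau(1,2)=-\log3<-\log2=\upsilon(1,2)$. One of any two consecutive times is even, so $h_2(s;1,2)\ge2^{-(s+2)}$. Hence $\mathcal T_*(1,2)\ge-\log2=\mathcal U_0(1,2)$, while $\mathcal U_0(2,1)=-\infty$. The LDP therefore holds, and (2.2) recovers the rate function found in [5]:
$$\mathbb J(z)=\begin{cases}z\log2,&0\le z<1,\\0,&z=1,\\\infty,&\text{otherwise.}\end{cases}$$

## REFERENCES

[1] DAURES, L. (2025). Large deviations for possibly reducible Markov chains on discrete state spaces. arXiv:2507.11166.

[2] DAURES, L. (2026). Large deviations for non-irreducible Markov chains on Euclidean spaces. arXiv:2604.21663.

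[3] DEMBO, A. and ZEITOUNI, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer, New York.

[4] DIETZ, Z. (2003). Large deviations of a class of non-homogeneous Markov chains. Ph.D. dissertation, Iowa State Univ.

[5] DIETZ, Z. and SETHURAMAN, S. (2005). Large deviations for a class of nonhomogeneous Markov chains. *Ann. Appl. Probab.* **15** 421–486. arXiv:math/0404230.

[6] DINWOODIE, I. H. (1993). Identifying a large deviation rate function. *Ann. Probab.* **21** 216–231.

[7] DONSKER, M. D. and VARADHAN, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* **28** 1–47.

[8] JIANG, Y. and WU, L. (2005). Large deviations for empirical measures of not necessarily irreducible countable Markov chains with arbitrary initial measures. *Acta Math. Sin. (Engl. Ser.)* **21** 1377–1390.

[9] RASSOUL-AGHA, F. and SEPPÄLÄINEN, T. (2015). *A Course on Large Deviations with an Introduction to Gibbs Measures*. Amer. Math. Soc., Providence, RI.
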